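# Sharp Bounds on Dynamic LATEs with a Static Instrument

Claude

*Autonomous unpublished manuscript*

**Abstract.** A single lottery is often used to trace the effects of an irreversible treatment over time, even though winners and losers can both start treatment later. Ferman and Tecchio (2023) bound dynamic local average treatment effects (LATEs) in this setting. We show that their bounds are not sharp, and we find the identified set for any number of periods and any outcome distribution. With a randomly assigned instrument, one backward recursion gives all testable implications and the exact range of the negative weight in the reduced form. For bounded outcomes, it also gives closed-form sharp bounds on the whole path of dynamic LATEs. Under Ferman and Tecchio's exact assumptions, which bound average effects, the identified set is given by an explicit concave program.

## 1 Introduction

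Evaluations of training programs, fertility and surgery often follow subjects for years after a single random assignment. Treatment cannot be undone, but those who do not start it at once may start it later. The two arms then differ both in who is treated and in how long they have been treated.

Ferman and Tecchio (2023), henceforth FT, show that per-period reduced form (RF) and instrumental variable (IV) estimands may then weight some effects negatively, and must do so when the first stage falls. They point identify the dynamic LATEs of first-period compliers under a homogeneity condition. Without homogeneity, their Proposition 3.3 bounds these LATEs, but it does not address sharpness.

We replace those bounds by the identified set. For bounded outcomes, it has a closed form and is at most half as wide as the interval FT obtain from the same outcome bounds. It can be a single point when their interval is uninformative. We also replace their sufficient condition for negative weights by a necessary and sufficient one. These closed forms use independence of the instrument from all potential outcomes jointly, which random assignment guarantees and which FT assume for two periods.

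FT's multi-period proposition assumes independence only period by period, and it bounds average effects rather than outcomes. Under exactly those assumptions, we obtain the identified set from an optimization problem, not in closed form. We show that this case contains arbitrary linear programs over the simplex with zero-one constraint matrices.

The closest related work concerns treatments with several exposure levels. Angrist et al. (2025) point identify exposure effects under monotonicity in every period and further restrictions on compliance or effects. Vohra and Goldin (2024) give sharp bounds on the cumulative effect of an ordered treatment in a cross section. Our setting allows defiers after the first period, and it uses the outcomes observed before adoption to learn who the compliers can be.

The paper also builds on the literature on IV inequalities and bounds (Pearl, 1995; Balke and Pearl, 1997; Kitagawa, 2015). Kaido and Ponomarev (2025) characterize support restrictions with a binary instrument by one inequality for each maximal independent set of a graph. Semenova, Khandamiryan and Korobka (2026) express bounds for general latent groups through optimization problems. We use the same graph representation, and our contribution is to solve the resulting problems explicitly. The recursion adapts the standard one for complement reducible graphs (Corneil, Lerchs and Stewart Burlingham, 1981). The bounds iterate the trimming of Horowitz and Manski (1995) and Lee (2009). The argument for bounded effects follows the support function approach of Beresteanu, Molchanov and Molinari (2011).

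Section 2 explains the ideas with two periods. Section 3 states the general results, and Section 4 concludes. Appendix A contains the proofs.

## 2 Two-period setting

We introduce notation for $T\ge2$ periods and then set $T=2$. The instrument $Z$ is binary with $0<\mathbb P(Z=1)<1$, and all outcomes are integrable.

**Assumption 2.1 (Irreversible treatment).** Potential treatments are $D_t(z)=\mathbf 1\{S(z)\le t\}$ for an adoption date $S(z)\in\{1,\dots,T,\infty\}$.

Write $S=S(Z)$, $D_t=D_t(Z)$ and $Y=(Y_1,\dots,Y_T)$. Let $RF_t$ and $FS_t$ be the differences in the means of $Y_t$ and of $D_t$ between the arms $Z=1$ and $Z=0$.

**Assumption 2.2.**

1. *Exclusion:* $Y_t=Y_t(S)$, where $Y_t(s)$ does not depend on the instrument and $Y_t(s)=Y_t(\infty)$ for $s>t$.
2. *Independence:* $Z$ is independent of $\big(S(0),S(1),(Y_t(s))_{t,s}\big)$.
3. *Relevance at $t=1$:* $FS_1>0$.
4. *Monotonicity at $t=1$:* $\mathbb P(S(0)=1<S(1))=0$.

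For $T=2$ these are FT's assumptions. First-period compliers are $C_1=\{S(1)=1<S(0)\}$, and $\mathbb P(C_1)=FS_1$. The dynamic LATEs are
$$\theta_t=\mathbb E[Y_t(1)-Y_t(\infty)\mid C_1].$$
A *model* is a joint law of $Z$ and the potential variables that satisfies the assumptions in force and generates the observed law of $(Z,S,Y)$. The *identified set* of a parameter is the set of its values across models.

Write $\mathbb E[X;A]$ for $\mathbb E[X\mathbf 1_A]$. The treated part of $\theta_t$ is identified, since
$$M_t:=\mathbb E[Y_tD_1\mid Z=1]-\mathbb E[Y_tD_1\mid Z=0]=\mathbb E[Y_t(1);C_1].$$
To describe the rest of the data, let $\mathbb E_k=\mathbb E[\,\cdot\mid Y_1,\dots,Y_k]$ and
$$q_{z,t}=\mathbb P(2\le S\le t\mid Z=z),\qquad f_z^s=\frac{\mathbb P(Z=z,S=s\mid Y)}{\mathbb P(Z=z)}.$$
Thus $f_z^s$ is the density of $(S=s,Y)$ in arm $z$ relative to the pooled law of $Y$. It exists for every outcome distribution.

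### 2.1 Negative weights in RF and IV estimands

In FT's decomposition of $RF_2$, the negative weights add up in absolute value to $N_2=\mathbb P(S(0)=2\ne S(1))$.

**Proposition 2.1.** *Under Assumptions 2.1 and 2.2, the identified set of $N_2$ is the interval*
$$\mathbb E\max\big\{\mathbb E_1(f_0^2-f_1^2)^+,\ \mathbb E_1(f_1^\infty-f_0^\infty)^+\big\}\ \le\ N_2\ \le\ q_{0,2}-\mathbb E\big(\mathbb E_1[f_1^2-f_0^\infty]\big)^+ .$$

*Proof.* Set $T=2$ in Proposition 3.2, and drop the terms of the maximum that Proposition 3.1 makes redundant. ∎

Outcomes can therefore reveal negative weights even when the first stage is constant.

### 2.2 Sharp bounds on dynamic LATEs

For a Borel set $B\subset\mathbb R$, let
$$\ell_2(B)=\mathbb E\Big(\mathbb E_1\big[(f_0^\infty-f_1^\infty)^+\mathbf 1\{Y_2\in B\}-f_1^2\big]\Big)^+ .$$
Fix a value of $Y_1$. Any excess of untreated observations in arm 0 consists of units that would be treated in arm 1. At most $\mathbb E_1f_1^2$ of them would adopt in period 2, so the others are first-period compliers.

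**Proposition 2.2.** *Suppose Assumptions 2.1 and 2.2 hold and all potential outcomes lie in $[\underline Y,\overline Y]$. The identified set of $\theta_2$ is the interval*
$$\frac{M_2+\int_{\underline Y}^{\overline Y}\ell_2((-\infty,c))\,dc}{FS_1}-\overline Y\ \le\ \theta_2\ \le\ \frac{M_2-\int_{\underline Y}^{\overline Y}\ell_2((c,\infty))\,dc}{FS_1}-\underline Y .$$

*Proof.* Set $T=2$ in Proposition 3.4. ∎

FT assume instead that the average effects of late adopters lie in $[\underline\Delta,\overline\Delta]$, with $\underline\Delta\le0\le\overline\Delta$. Their bounds are
$$\frac{RF_t+q_{0,t}\underline\Delta-q_{1,t}\overline\Delta}{FS_1}\ \le\ \theta_t\ \le\ \frac{RF_t+q_{0,t}\overline\Delta-q_{1,t}\underline\Delta}{FS_1}.\tag{1}$$

**Remark 1.** The bounds (1) are not sharp. Let $Y_1=0$, and let the observed probabilities be as follows.

| | $S=1,\ Y_2=0$ | $S=2,\ Y_2=1$ | $S=\infty,\ Y_2=0$ | $S=\infty,\ Y_2=1$ |
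|---|---|---|---|---|
| $Z=1$ | 1/4 | 1/4 | 0 | 1/2 |
| $Z=0$ | 0 | 1/4 | 1/2 | 1/4 |

Here $FS_1=FS_2=RF_2=1/4$. The IV estimand and FT's recursive estimand both equal 1. With effect bounds $\pm1$, (1) gives $[-1,3]$.

Now consider the never-treated units of arm 1, who have mass $1/2$. In arm 0 they would fall in the second or fourth column, and they exhaust both. All compliers therefore fall in the third column. Hence $\theta_2=0$ and $N_2=1/4$, with no restriction on effects or outcomes.

## 3 $T$-periods setting

Assumptions 2.1 and 2.2 are now imposed for general $T$. FT's multi-period results use the following weaker version.

**Assumption 3.1 (Per-period independence).** Parts 1, 3 and 4 of Assumption 2.2 hold. For each $t$, $Z$ is independent of $\big((Y_t(s))_s,(D_k(0),D_k(1))_{k\le t}\big)$.

Call a value $(s,y)$ of $(S,Y)$ a *record*, and let $O(z)$ be the record a unit produces in arm $z$. Let $\Omega$ be the set of records with $s\ge2$. Let $P_z$ be the law of the record in arm $z$, restricted to $\Omega$, and let $n_z=P_z(\Omega)$. Then $n_0-n_1=FS_1$.

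The closed forms all come from one recursion. Take $r\in\{1,\dots,T\}$ and measures $\mu_z\le P_z$ with densities $m_z^s\le f_z^s$. Set
$$a_k^z=\mathbb E_k\sum_{s>k}m_z^s,\qquad v^s=\begin{cases}m_0^s+m_1^s,&s\le r,\\ \max\{m_0^s,m_1^s\},&s>r,\end{cases}$$
$$W_T=\max\{a_T^0,a_T^1\},\qquad W_k=\max\big\{a_k^0,\ a_k^1,\ \mathbb E_kv^{k+1},\ \mathbb E_kW_{k+1}\big\}\quad(k<T).\tag{2}$$
Define $\mathcal W^r(\mu_0,\mu_1)=\mathbb EW_1$, and write $\mathcal W$ for $\mathcal W^1$.

### 3.1 Testable implications and negative weights with $T$ periods

**Proposition 3.1.** *Let $FS_1>0$. A model satisfying Assumptions 2.1 and 2.2 exists if and only if $f_1^1\ge f_0^1$ almost surely and $\mathcal W(P_0,P_1)=n_0$.*

For $2\le k\le T$, FT's latent groups are
$$\{S(z)=k<S(1-z)\}\qquad\text{and}\qquad\{S(z)=k,\ S(1-z)=j\},\quad j<k.$$
Those with $z=0$ form $\mathcal G_k^-$, and those with $z=1$ form $\mathcal G_k^+$. With $\Delta_{t,k}(g)=\mathbb E[Y_t(k)-Y_t(\infty)\mid g]$, FT's Proposition 3.1 states that
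$$RF_t=FS_1\theta_t-\sum_{k=2}^t\sum_{g\in\mathcal G_k^-}\mathbb P(g)\Delta_{t,k}(g)+\sum_{k=2}^t\sum_{g\in\mathcal G_k^+}\mathbb P(g)\Delta_{t,k}(g).\tag{3}$$
Let $d_t=\mathbb P(2\le S(0)=S(1)\le t)$. The probabilities in the first double sum add up to $N_t=q_{0,t}-d_t$. Those in the second add up to $q_{1,t}-d_t$.

**Proposition 3.2.** *Suppose Assumptions 2.1 and 2.2 hold, and fix $t\ge2$. Let $\gamma$ be the measure with density $\min\{f_0^s,f_1^s\}$ for $2\le s\le t$ and zero otherwise. The identified set of $d_t$ is $[\underline d_t,\overline d_t]$, where*
$$\underline d_t=\mathcal W^t(P_0,P_1)-n_0,\qquad \overline d_t=n_0-\mathcal W(P_0-\gamma,P_1-\gamma).$$
*In particular, (3) has a negative weight in every model if and only if $\overline d_t<q_{0,t}$.*

*Proofs.* Appendices A.2 and A.3. ∎

FT's condition $FS_k<FS_{k-1}$ for some $k\le t$ is a special case, because it implies $\overline d_t\le\gamma(\Omega)<q_{0,t}$.

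### 3.2 Partial and point identification with $T$ periods

For a Borel set $B\subset\Omega$ and a function $\phi$ on $\Omega$, define
$$L(B)=\mathcal W(P_0|_B,P_1)-n_1,$$
$$I(\phi)=\int_0^\infty L(\phi>c)\,dc-\int_{-\infty}^0\big[FS_1-L(\phi>c)\big]dc .$$

**Proposition 3.3.** *Suppose Assumptions 2.1 and 2.2 hold. In every model, $\mathbb P(C_1,O(0)\in B)\ge L(B)$. For each continuous $P_0$-integrable $\phi$, a single model attains equality for all the sets $\{\phi>c\}$. Hence the minimum of $\mathbb E[\phi(O(0));C_1]$ across models is $I(\phi)$.*

*Proof.* Appendix A.4. ∎

For events concerning one period, $L$ reduces to repeated trimming. Compute $W_t$ and $a_t^1$ from $(P_0,P_1)$ with $r=1$. For $B\subset\mathbb R$, set
$$R_t^B=(W_t-a_t^1)\mathbf 1\{Y_t\in B\},\qquad R_k^B=\big(\mathbb E_k[R_{k+1}^B-f_1^{k+1}]\big)^+\ \ (k<t),\qquad \ell_t(B)=\mathbb ER_1^B.\tag{4}$$

**Proposition 3.4.** *Suppose Assumptions 2.1 and 2.2 hold and all potential outcomes lie in $[\underline Y,\overline Y]$. For $w\in\mathbb R^T$, let*
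$$\phi_w(s,y)=\sum_{t<s}w_ty_t+\sum_{t\ge s}\min\{w_t\underline Y,w_t\overline Y\}.$$

*(a) The identified set of $\theta=(\theta_1,\dots,\theta_T)$ is*
$$\{\theta:\ FS_1\,w'\theta\le w'M-I(\phi_w)\ \text{for all }w\in\mathbb R^T\}.$$

*(b) The identified set of $\theta_t$ is the interval*
$$\frac{M_t+\int_{\underline Y}^{\overline Y}\ell_t((-\infty,c))\,dc}{FS_1}-\overline Y\ \le\ \theta_t\ \le\ \frac{M_t-\int_{\underline Y}^{\overline Y}\ell_t((c,\infty))\,dc}{FS_1}-\underline Y .$$
*It is at most half as long as (1) with $\overline\Delta=-\underline\Delta=\overline Y-\underline Y$.*

*(c) If some model has $S(1)\le S(0)$ almost surely, imposing this restriction leaves both sets unchanged.*

*Proof.* Appendix A.5. ∎

By part (c), the bounds are also sharp under the all-period monotonicity of Angrist et al. (2025). Bai et al. (2024) prove a similar irrelevance of monotonicity for population average effects.

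**Corollary 3.1.** *Impose only Assumptions 2.1 and 2.2. If $L(s>t)<FS_1$, the identified set of $\theta_t$ is $\mathbb R$. Otherwise it is given by*
$$M_t+I(-y_t)\le FS_1\theta_t\le M_t-I(y_t).$$
*Thus $\theta_t$ is point identified if and only if $L(s>t)=FS_1$ and $I(y_t)=-I(-y_t)$.*

*Proof.* Appendix A.4. ∎

**Remark 2.** Later outcomes are informative about earlier LATEs. Let potential outcomes lie in $[0,1]$, with observed $Y_1=Y_2=0$. In arm 1, half adopt in period 1, and the rest never adopt and have $Y_3=1$. In arm 0, half adopt in period 2, and the rest never adopt and have $Y_3=0$. With two periods of data, the compliers could be the late adopters, and the identified set of $\theta_2$ is $[-1,0]$. The third period shows that the two never-treated groups are different people, so $\theta_2=0$.

**Remark 3.** Under Assumption 3.1, the data $(Z,D_1,\dots,D_t,Y_t)$ satisfy Assumption 2.2 once we set $T=t$ and replace earlier outcomes by zero. The closed forms computed from these reduced data are therefore valid under FT's weaker independence condition.

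### 3.3 Partial identification with bounded effects

Fix a nonempty set of horizons $\mathcal H\subset\{2,\dots,T\}$.

**Assumption 3.2 (Bounded effects).** There are known finite constants $\underline\Delta_{t,k}\le\overline\Delta_{t,k}$ such that $\underline\Delta_{t,k}\le\Delta_{t,k}(g)\le\overline\Delta_{t,k}$ for all $t\in\mathcal H$, $2\le k\le t$ and $g\in\mathcal G_k^-\cup\mathcal G_k^+$ with $\mathbb P(g)>0$.

FT derive (1) from Assumptions 2.1, 3.1 and 3.2, with one horizon and bounds that do not depend on $k$. For $t\in\mathcal H$ and $(s,y)\in\Omega$, put
$$\underline X_t(s,y)=y_t-\overline\Delta_{t,s}\mathbf 1\{s\le t\},\qquad \overline X_t(s,y)=y_t-\underline\Delta_{t,s}\mathbf 1\{s\le t\}.$$
For $w\in\mathbb R^{\mathcal H}$, put $\psi_w=\sum_{t\in\mathcal H}\min\{w_t\underline X_t,w_t\overline X_t\}$.

A *type* is a value $(j,k)$ of $(S(1),S(0))$, excluding those with $k=1<j$. Let $\mathcal B$ be the following space of arrays $(b_{jk})$ of integrable functions of $Y$.

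- Under Assumption 2.2, $b_{jk}$ depends only on $(y_t)_{t<\min(j,k)}$ when $j\ne k$, and is unrestricted when $j=k$.
- Under Assumption 3.1, for constants $\xi_{jk}$ and integrable functions $h_t$ and $h_{t,k}$,
$$b_{jk}(y)=\xi_{jk}+\sum_{t<\min(j,k)}h_t(y_t)+\mathbf 1\{j=k\}\sum_{t\ge k}h_{t,k}(y_t).$$

Give each group $G=\{S(z)=s<S(1-z)\}$, $2\le s\le T$, multipliers $\alpha_G,\beta_G\in\mathbb R_+^{\mathcal H}$ that vanish in the coordinates $t<s$. Let $\alpha_{jk},\beta_{jk}$ be the multipliers of the group containing type $(j,k)$, or zero if there is none. Define
$$c^0_{jk}(y)=\mathbf 1\{j=1<k\}\psi_w(k,y)+\alpha_{jk}'\underline X(k,y)-\beta_{jk}'\overline X(k,y)+b_{jk}(y),$$
$$c^1_{jk}(y)=\beta_{jk}'\underline X(j,y)-\alpha_{jk}'\overline X(j,y)-b_{jk}(y),$$
$$J(w)=\sup_{\alpha,\beta,\ b\in\mathcal B}\Big\{\mathbb E\big[\min_jc^0_{jS}(Y)\mid Z=0\big]+\mathbb E\big[\min_kc^1_{Sk}(Y)\mid Z=1\big]\Big\},$$
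where the minima run over types.

**Proposition 3.5.** *Let $FS_1>0$. Impose Assumptions 2.1 and 3.2 and either Assumption 2.2 or Assumption 3.1, with the corresponding $\mathcal B$. A model exists if and only if $J(0)<\infty$. In that case, the identified set of $(\theta_t)_{t\in\mathcal H}$ is*
$$\{\theta:\ FS_1\,w'\theta\le w'M-J(w)\ \text{for all }w\in\mathbb R^{\mathcal H}\}.$$

**Corollary 3.2.** *Suppose Assumptions 2.1, 2.2 and 3.2 hold, with bounds $\underline\Delta,\overline\Delta$ at horizon $t$ that do not depend on $k$. Each endpoint of (1) can be moved inward by $\underline d_t(\overline\Delta-\underline\Delta)/FS_1$. In addition,*
$$M_t+I(-\overline X_t)\le FS_1\theta_t\le M_t-I(\underline X_t).$$
*Under Assumption 3.1, both statements hold with the reduced data of Remark 3.*

*Proofs.* Appendix A.6. ∎

**Remark 4.** FT's second pair of bounds assumes that $\Delta_{t,k}(g)$ does not depend on $g$. This is Assumption 3.2 with $\underline\Delta_{t,k}=\overline\Delta_{t,k}$ equal to unknown common values. The identified set in that case is the union of the sets in Proposition 3.5 over the permitted common values.

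**Remark 5.** Under FT's exact assumptions, the sharp bounds contain a broad class of linear programs. Take any $A\in\{0,1\}^{m\times n}$ with $n\ge2$, any $p\in[0,1]^m$ and any $c\in[0,1]^n$. Set $T=m+1$ and $\mathcal H=\{T\}$, with effect bounds $\pm1$.

- In arm 0, nobody adopts, and $Y=(A_{1i},\dots,A_{mi},c_i)$ with probability $1/n$ for each $i$.
- In arm 1, a share $1-1/n$ has $S=1$ and $Y=0$. The rest have $S=T$, $Y_T=0$, and $Y_t\sim\text{Bernoulli}(p_t)$ for $t<T$.

By Step 1 of Appendix A.6, the distribution of noncompliers over $i$ can be any probability vector $x$ with $Ax=p$. The effect bounds hold automatically, and $\theta_T=(c'x-\sum_ic_i)/(n-1)$. Finding the sharp bounds therefore amounts to optimizing $c'x$ over that polytope.

## 4 Conclusion

We have characterized what a static binary instrument reveals about dynamic LATEs when effects are heterogeneous. Under random assignment, recursion (2) determines whether the model is refuted, whether negative weights are unavoidable, and the sharp bounds for bounded outcomes. Under bounds on average effects, Proposition 3.5 gives the identified set for either form of independence. All results concern the population distribution. Estimation and inference are not addressed.

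## Appendix A. Proofs

Write $|\mu|$ for total mass. We use two published results.

**Strassen's theorem** (Strassen, 1965, Theorem 11, with inner regularity). Let $\nu,\nu'$ be finite Borel measures of equal mass on Polish spaces, and let $\Gamma$ be a closed relation between the spaces. Let $\Gamma(A)$ be the set of points related to some point of $A$. If $\nu(A)\le\nu'(\Gamma(A))$ for every compact $A$, then some measure concentrated on $\Gamma$ has marginals $\nu$ and $\nu'$.

**Minimax theorem** (Fan, 1953, Theorem 2). Let $K$ be a compact convex subset of a Hausdorff topological vector space, and let $\Lambda$ be a convex set. If $F:K\times\Lambda\to\mathbb R$ is affine in each argument and continuous in the first, then $\min_K\sup_\Lambda F=\sup_\Lambda\min_KF$.

Fix bounded Borel versions of the densities and a regular conditional law of each $Y_{k+1}$ given $Y_1,\dots,Y_k$. Compute $\mathbb E_k$ by integrating successively against these laws, so that iterated expectations hold at every history $(y_1,\dots,y_k)$. Appendices A.1 to A.5 concern Assumptions 2.1 and 2.2. Mixtures of models are models, so the identified sets there are convex.

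### A.1 Preliminary lemmas

Two records are *compatible* if they are equal, or if their adoption dates differ and their outcomes agree before the earlier date. Two records in $\Omega$ are *$r$-compatible* if they are compatible and are not the same record with $s\le r$. Both relations are closed, and they coincide on $\Omega$ when $r=1$.

A pair $(A_0,A_1)$ of Borel subsets of $\Omega$ is *$r$-separated* if no record of $A_0$ is $r$-compatible with a record of $A_1$.

**Lemma A.1.** *In every model, $O(0)$ and $O(1)$ are compatible and $f_1^1\ge f_0^1$ almost surely. Conversely, suppose $FS_1>0$, $f_1^1\ge f_0^1$, and $P_1$ is coupled with a measure $P_0-\nu$, $0\le\nu\le P_0$, along compatible pairs. Then some model has this coupling on $\{S(1)>1\}$ and satisfies $\mathbb P(C_1,O(0)\in\cdot)=\nu$. Potential outcomes that appear in neither record can be chosen freely.*

*Proof.* Compatibility follows from exclusion. If $S(0)=1$, then $O(1)=O(0)$, which gives $f_1^1\ge f_0^1$.

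For the converse, pair the arm-0 records with $s=1$ with identical arm-1 records. The remaining arm-1 records with $s=1$ have mass $FS_1=|\nu|$. They are compatible with every record of $\Omega$, so couple them independently with $\nu$.

We now have a law for $(O(0),O(1))$ with the observed marginals and no first-period defiers. By compatibility, the two records never assign different values to the same potential outcome. Fill in the other potential outcomes arbitrarily, and draw $Z$ independently. ∎

**Lemma A.2.** *$\mathcal W^r(\mu_0,\mu_1)$ is the maximum of $\mu_0(A_0)+\mu_1(A_1)$ over $r$-separated pairs.*

*Proof.* For an $r$-separated pair, put
$$H_k=\mathbb E_k\sum_{s>k}\big[m_0^s\mathbf 1_{A_0}(s,Y)+m_1^s\mathbf 1_{A_1}(s,Y)\big],$$
so that $\mathbb EH_1=\mu_0(A_0)+\mu_1(A_1)$. We show $H_k\le W_k$ by backward induction.

Fix a history $(y_1,\dots,y_k)$, and consider the records with this history and $s>k$. If $A_1$ contains none of them, then $H_k\le a_k^0$. If $A_0$ contains none, then $H_k\le a_k^1$. For $k=T$ there is only one such record, and it is $r$-compatible with itself, so one of these cases applies.

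Otherwise, split the records into those with $s=k+1$ and those with $s>k+1$. Every record in one part is $r$-compatible with every record in the other. So $A_0$ and $A_1$ both meet the same part and miss the other. If they meet the first part, then $H_k\le\mathbb E_kv^{k+1}$, because they are disjoint there when $k+1>r$. If they meet the second, then $H_k=\mathbb E_kH_{k+1}\le\mathbb E_kW_{k+1}$.

To attain the bound, choose at each history the first maximizing term in (2). Let $\tau(y)\le T$ be the first $k$ at which the choice is not the fourth term. The event $\{\tau=k\}$ depends only on $y_1,\dots,y_k$. When $\tau(y)=k$, assign records as follows.

- If the term is $a_k^z$, put every $(s,y)$ with $s>k$ in $A_z$.
- If it is the third term and $k+1\le r$, put $(k+1,y)$ in both sets.
- If it is the third term and $k+1>r$, put $(k+1,y)$ in $A_0$ when $m_0^{k+1}(y)\ge m_1^{k+1}(y)$, and in $A_1$ otherwise.

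Backward induction gives $H_k=W_k$ on $\{\tau\ge k\}$, so $\mathbb EH_1=\mathbb EW_1$.

Finally, suppose $(s,y)\in A_0$ and $(s',y')\in A_1$ are compatible. Since $s>\tau(y)$ and $s'>\tau(y')$, the paths agree through $\min\{\tau(y),\tau(y')\}$. They therefore stop at the same $k$ with the same term, which must be the third. Then $s=s'=k+1$, so the records are equal and $s\le r$. Hence the pair is $r$-separated. ∎

**Lemma A.3.** *If $\mathcal W^r(\mu_0,\mu_1)=|\mu_0|$, then $\mu_1$ can be coupled with a submeasure of $\mu_0$ along $r$-compatible pairs.*

*Proof.* We have $|\mu_1|\le\mathcal W^r=|\mu_0|$. Add to $\mu_1$ an isolated point of mass $|\mu_0|-|\mu_1|$ that is related to every record. For nonempty compact $A$, let $\Gamma(A)$ be the closed set of records $r$-compatible with some record of $A$. The pair $(A,\Omega\setminus\Gamma(A))$ is $r$-separated, so
$$\mu_0(A)\le\mu_1(\Gamma(A))+|\mu_0|-|\mu_1|.$$
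Strassen's theorem applies. ∎

We also need (2) in a second form. Put $R_k=W_k-a_k^1$ and $\delta_k=a_k^0-a_k^1$. For $k<T$,
$$R_k=\max\{\delta_k^+,U_k,V_k\},\quad U_k=\mathbb E_k\big[v^{k+1}-m_1^{k+1}-a_{k+1}^1\big],\quad V_k=\mathbb E_k\big[R_{k+1}-m_1^{k+1}\big].\tag{5}$$
Induction gives $W_k\le a_k^0+a_k^1$, so $R_k\le a_k^0$. Together with $v^s\le m_0^s+m_1^s$, this yields $U_k+V_k\le\delta_k$. Therefore
$$U_k\ge\delta_k^+\ \Rightarrow\ R_k=U_k,\qquad V_k\ge\delta_k^+\ \Rightarrow\ R_k=V_k.\tag{6}$$

### A.2 Proof of Proposition 3.1

Take a model and a 1-separated pair. The events $\{O(0)\in A_0\}$ and $\{O(1)\in A_1\}$ are disjoint. By monotonicity, both lie in $\{S(0)>1\}$. Lemma A.2 gives $\mathcal W(P_0,P_1)\le n_0$, and the reverse inequality holds because $W_1\ge a_1^0$. The condition $f_1^1\ge f_0^1$ is in Lemma A.1.

Sufficiency follows from Lemmas A.3 and A.1. ∎

### A.3 Proof of Proposition 3.2

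*Validity.* Take a model and let $E=\{2\le S(0)=S(1)\le t\}$. For a $t$-separated pair, the events $\{O(z)\in A_z\}$ lie in $\{S(0)>1\}$ and intersect only within $E$. Thus $\mathcal W^t(P_0,P_1)\le n_0+d_t$.

On $E$ the two records are equal, so $\gamma'=\mathbb P(E,O(0)\in\cdot)$ satisfies $\gamma'\le\gamma$. For a 1-separated pair, the events $\{O(z)\in A_z\}\setminus E$ are disjoint subsets of $\{S(0)>1\}\setminus E$. Hence
$$\sum_z(P_z-\gamma)(A_z)\le\sum_z(P_z-\gamma')(A_z)\le n_0-d_t.$$
By Lemma A.2, $d_t\le\overline d_t$.

*Attainment.* For a measure $\eta$ with densities $0\le\eta^s\le\gamma^s$, run (5) in one of two cases:

- (A) $\mu_z=P_z-\gamma+\eta$ and $r=1$;
- (B) $\mu_z=P_z-\eta$ and $r=t$.

Denote the results by $R_k^\eta,U_k^\eta,V_k^\eta$, with superscript 0 when $\eta=0$. Use bars for the results with $\mu_z=P_z$ and $r=1$. The value of $\delta_k$ is the same throughout. In both cases, backward induction in (5) gives $\bar R_k\le R_k^0$, with equality for $k\ge t$.

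**Claim.** Let $x$ be a Borel function of $(y_1,\dots,y_k)$ with $\bar R_k\le x\le R_k^0$. There is $\eta\le\gamma$, carried by the dates $s>k$, such that
$$R_k^\eta=x\qquad\text{and}\qquad\mathbb E_k\sum_{s>k}\eta^s=R_k^0-x.$$

For $k\ge t$, take $\eta=0$. For $k<t$, assume the claim at $k+1$, and define $\eta$ separately on three Borel sets of histories.

1. Where $x=R_k^0$, take $\eta=0$.

2. Where $x<R_k^0=U_k^0$, let $\rho=(U_k^0-x)/(U_k^0-\bar U_k)\in(0,1]$. In case (A), put $\eta^s=\rho\gamma^s$ for $s>k+1$. In case (B), put $\eta^{k+1}=\rho\gamma^{k+1}$. Set the other densities to zero. By (5),
$$U_k^\eta=U_k^0-\mathbb E_k\sum_{s>k}\eta^s=U_k^0-\rho(U_k^0-\bar U_k)=x.$$

3. Elsewhere, $x<R_k^0=V_k^0$, because $x\ge\bar R_k\ge\delta_k^+$. Let $\rho=(V_k^0-x)/(V_k^0-\bar V_k)\in(0,1]$. Obtain $\eta^s$ for $s>k+1$ by applying the claim at $k+1$ to $R_{k+1}^0-\rho(R_{k+1}^0-\bar R_{k+1})$. Put $\eta^{k+1}=\rho\gamma^{k+1}$ in case (A) and $\eta^{k+1}=0$ in case (B). By (5),
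$$V_k^\eta=V_k^0-\mathbb E_k\sum_{s>k}\eta^s=V_k^0-\rho(V_k^0-\bar V_k)=x.$$

On the last two sets, (6) gives $R_k^\eta=x$. This proves the claim.

Apply the claim with $k=1$ and $x=\bar R_1$. By Proposition 3.1, $\mathbb E\bar R_1=FS_1$. Hence
$$\mathcal W^r(\mu_0,\mu_1)=|\mu_1|+FS_1=|\mu_0|,\qquad|\eta|=\mathbb ER_1^0-FS_1.$$
Couple $\mu_1$ with a submeasure of $\mu_0$ by Lemma A.3. Pair the common remainder $P_z-\mu_z$ with itself, and apply Lemma A.1.

In case (A), $\mathbb ER_1^0=\mathcal W(P_0-\gamma,P_1-\gamma)-n_1+|\gamma|$, so the model has $d_t\ge|\gamma|-|\eta|=\overline d_t$. In case (B), $\mathbb ER_1^0=\mathcal W^t(P_0,P_1)-n_1$, so the model has $d_t=|\eta|=\underline d_t$. Mixtures give the values in between. ∎

### A.4 Proof of Proposition 3.3 and Corollary 3.1

For a 1-separated pair, $O(0)\in A_0$ implies that either $C_1$ occurs or $O(1)\in\Omega\setminus A_1$. Hence
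$$P_0(A_0\cap B)\le\mathbb P(C_1,O(0)\in B)+n_1-P_1(A_1).$$
Maximizing over pairs gives the lower bound.

By Lemma A.2, $0\le L(B')-L(B)\le P_0(B'\setminus B)$ whenever $B\subset B'$. Also $L(\emptyset)=0$ and $L(\Omega)=FS_1$. So $c\mapsto L(\phi>c)$ is right-continuous and decreases from $FS_1$ to 0. Let $\kappa$ be the measure on $\mathbb R$ with $\kappa((c,\infty))=L(\phi>c)$.

We couple $P_0$ with $P_1+\kappa$, a measure of the same mass on the disjoint union of $\Omega$ and $\mathbb R$. Relate a record $o$ to the records compatible with it and to the numbers $u\ge\phi(o)$. This relation is closed.

Let $A\subset\Omega$ be compact and nonempty, and let $c=\min_A\phi$. Let $\Gamma(A)$ be the records of $\Omega$ compatible with some record of $A$. Since $(A,\Omega\setminus\Gamma(A))$ is 1-separated,
$$P_0(A)-P_1(\Gamma(A))\le L(\phi\ge c)\le\lim_{c'\uparrow c}L(\phi>c')=\kappa([c,\infty)).\tag{7}$$
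Strassen's theorem gives the coupling.

Let $\nu$ be the part of $P_0$ coupled with $\kappa$. Then $\nu(\phi>c)\le\kappa((c,\infty))=L(\phi>c)$ for every $c$. By Lemma A.1, some model has $\mathbb P(C_1,O(0)\in\cdot)=\nu$, and the lower bound forces equality. Integrating over $c$ gives the statement about $I(\phi)$.

For the corollary, first apply the proposition to the continuous function $\mathbf 1\{s>t\}$. If $L(s>t)<FS_1$, some model has $\mathbb P(C_1,S(0)\le t)>0$. On that event $Y_t(\infty)$ is free, so $\theta_t$ can take any value. Otherwise, in every model, the period-$t$ outcome in $O(0)$ equals $Y_t(\infty)$ on $C_1$. Now apply the proposition to $\pm y_t$. ∎

### A.5 Proof of Proposition 3.4

*(a)* The admissible laws of the potential variables form a weakly closed convex set of probability measures on a compact space. The map from these laws to $\theta$ is affine and continuous. So the identified set is compact and convex, and is determined by its support function.

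We have $w'Y(\infty)\ge\phi_w(O(0))$ on $C_1$. Equality can be arranged, because $Y_t(\infty)$ is free on $C_1$ for $t\ge S(0)$. By Proposition 3.3, the maximum of
$$FS_1w'\theta=w'M-\mathbb E[w'Y(\infty);C_1]$$
is $w'M-I(\phi_w)$.

*(b)* Run (5) with $r=1$, $\mu_1=P_1$, and $\mu_0$ equal to $P_0$ restricted to $\{s>t,\ y_t\in B\}$. At $k=t$ the result is $R_t^B$. For $k<t$ we have $m_0^{k+1}=0$, so $U_k\le0$ and
$$\delta_k=\mathbb E_k[\delta_{k+1}-f_1^{k+1}]\le V_k.$$
Thus $R_k=V_k^+$, which is (4). It follows that $\ell_t(B)=L(s>t,\ y_t\in B)$. Taking $w$ to be plus or minus the $t$-th unit vector in the proof of (a) gives the endpoints.

The length of the interval is
$$\frac1{FS_1}\int_{\underline Y}^{\overline Y}\big[FS_1-\ell_t((-\infty,c))-\ell_t((c,\infty))\big]dc.$$
The sets $\{s>t,\ y_t\in B\}$ and $\{s>t,\ y_t\notin B\}$ form a 1-separated pair, so
$$\ell_t(B)\ge(P_0-P_1)(s>t,\ y_t\in B)-q_{1,t}.$$
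Also $(P_0-P_1)(s>t)=FS_1-q_{0,t}+q_{1,t}$. The integrand is therefore at most $q_{0,t}+q_{1,t}$ for almost every $c$. The length of (1) is $2(\overline Y-\underline Y)(q_{0,t}+q_{1,t})/FS_1$, which proves the comparison.

*(c)* The restricted identified set is also compact and convex, so it suffices to attain $I(\phi_w)$ with $S(1)\le S(0)$. Consider only records with outcomes in $[\underline Y,\overline Y]$. Repeat Appendix A.4, relating an arm-0 record only to those compatible arm-1 records that adopt no later. Let $\Gamma'(A)$ be the resulting closed set of records. The only step to recheck is the first inequality in (7), with $\Gamma'$ in place of $\Gamma$.

The function
$$\Phi_k(y)=\sum_{t\le k}w_ty_t+\sum_{t>k}\min\{w_t\underline Y,w_t\overline Y\}$$
is nondecreasing in $k$. Let $\tau(y)$ be the first $k\ge1$ with $\Phi_k(y)\ge c$, or $\infty$ if there is none. Then $\{\phi_w\ge c\}=\{s>\tau(y)\}$.

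Let $A_0$ consist of the records $(s,y)$ with $s>\tau(y)$ whose outcomes agree through $\tau(y)$ with those of some record of $A$. This set is Borel because projections of $A$ are compact. It satisfies $A\subset A_0\subset\{\phi_w\ge c\}$.

Suppose $(s',y')\in\Omega$ is compatible with $(s,y)\in A_0$. If $s'>\tau(y)$, then $(s',y')\in A_0$. If $s'\le\tau(y)$, then $(s',y')$ is compatible with the record of $A$ that agrees with $y$ through $\tau(y)$. That record adopts after $\tau(y)$, so $(s',y')\in\Gamma'(A)$.

Thus $A_0$ and the complement of $A_0\cup\Gamma'(A)$ form a 1-separated pair, and
$$L(\phi_w\ge c)\ge P_0(A)-P_1(\Gamma'(A))+\big[P_0(A_0\setminus A)-P_1(A_0\setminus\Gamma'(A))\big].$$
In a model with $S(1)\le S(0)$, the event $O(1)\in A_0\setminus\Gamma'(A)$ implies $O(0)\in A_0\setminus A$. Such a model exists by hypothesis, so the bracket is nonnegative. ∎

### A.6 Proof of Proposition 3.5 and Corollary 3.2

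Let $K$ be the set of pairs $(Q_0,Q_1)$ of laws of the type and $Y$ such that $(S(z),Y)$ has, under $Q_z$, the observed law in arm $z$. Write $Q_z(X;G)$ for $\int X\mathbf 1_G\,dQ_z$, with functions of a record evaluated at $(S(z),Y)$.

*Step 1: the IV assumptions.* A pair in $K$ comes from a model satisfying the IV assumptions if and only if
$$Q_0(b)=Q_1(b)\quad\text{for all }b\in\mathcal B.\tag{8}$$
Necessity follows from exclusion and independence.

For sufficiency under Assumption 2.2, note that (8) gives each type the same mass in both arms. On a type with $j=k$, it gives $Y$ the same law in both arms, so we pair identical records. On a type with $j\ne k$, it gives the outcomes before $\min(j,k)$ the same law. Draw these outcomes once, then draw the two continuations independently from their conditional laws. The records are compatible and define a model as in Lemma A.1.

For sufficiency under Assumption 3.1, let $\sigma_t$ be the type with dates after $t$ replaced by $\infty$. By (8), $\sigma_t$ has the same law in both arms. Given $\sigma_t$, each arm reveals one period-$t$ potential outcome. When both arms reveal the same one, (8) says that its conditional laws agree.

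Let $\pi_{t,\sigma_t}$ be a product law for $(Y_t(1),\dots,Y_t(t),Y_t(\infty))$ that gives each revealed coordinate its conditional law and makes the others arbitrary constants. In arm $z$, draw the type and $Y$ from $Q_z$. For each $t$, draw the remaining period-$t$ potential outcomes independently from their factors of $\pi_{t,\sigma_t}$. Given $\sigma_t$, the period-$t$ vector has law $\pi_{t,\sigma_t}$ in both arms, so Assumption 3.1 holds.

In both constructions, $Y_t(\infty)$ can be any constant on each type with $\max(j,k)\le t$.

*Step 2: the effect bounds.* Fix a pair satisfying (8) and $t\in\mathcal H$. Let $G=\{S(z)=s<S(1-z)\}$ with $s\le t$. The case $s=1$, $z=1$ is $C_1$. Split $G$ according to $S(1-z)$.

- On the part with $S(1-z)>t$, the integral of $Y_t(\infty)$ equals the $Q_{1-z}$-integral of $Y_t=\underline X_t=\overline X_t$.
- Each part with $S(1-z)=j\le t$ is one of FT's groups, and the integral of $Y_t(\infty)$ over it is free. Assumption 3.2 for this group says exactly that the integral lies between the $Q_{1-z}$-integrals of $\underline X_t$ and $\overline X_t$.

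Subject to these restrictions, $\mathbb E[Y_t(\infty);G]$ ranges over exactly
$$\big[Q_{1-z}(\underline X_t;G),\ Q_{1-z}(\overline X_t;G)\big].$$
The only other groups in Assumption 3.2 are the sets $G$ themselves with $s\ge2$. For these, it says that the same integral lies in $[Q_z(\underline X_t;G),Q_z(\overline X_t;G)]$.

The sets $G$ are disjoint, and choices for different $t$ are unrelated. So Assumption 3.2 can be met if and only if each pair of intervals intersects, that is,
$$Q_0(\underline X_t;G)\le Q_1(\overline X_t;G),\qquad Q_1(\underline X_t;G)\le Q_0(\overline X_t;G)\tag{9}$$
for all $t\in\mathcal H$ and all $G$ with $2\le s\le t$. When (9) holds, the attainable vectors $\theta$ are exactly those with
$$Q_0(\underline X_t;C_1)\le M_t-FS_1\theta_t\le Q_0(\overline X_t;C_1),\qquad t\in\mathcal H.\tag{10}$$

*Step 3: duality.* Identify $Q_z$ with the conditional probabilities of $S(1-z)$ given the record in arm $z$. Then $K$ is a weak\*-compact convex subset of a finite product of $L^\infty$ spaces. The integrals in (8) to (10) are affine and weak\*-continuous, since their integrands are integrable.

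The identified set is therefore compact and convex. When it is nonempty, (10) shows that the maximum of $FS_1w'\theta$ is $w'M$ minus the minimum of $Q_0(\psi_w;C_1)$ subject to (8) and (9).

Let $F=Q_0(c^0)+Q_1(c^1)$, so that
$$\begin{aligned}F={}&Q_0(\psi_w;C_1)+Q_0(b)-Q_1(b)\\&+\sum_G\alpha_G'\big[Q_0(\underline X;G)-Q_1(\overline X;G)\big]+\sum_G\beta_G'\big[Q_1(\underline X;G)-Q_0(\overline X;G)\big].\end{aligned}$$
The supremum of $F$ over $(\alpha,\beta,b)$ is $Q_0(\psi_w;C_1)$ if (8) and (9) hold, and $+\infty$ otherwise. For fixed $(\alpha,\beta,b)$, the minimum of $F$ over $K$ assigns each record to a minimizing type. It therefore equals the expression inside the supremum defining $J(w)$.

By the minimax theorem, $J(w)$ is the constrained minimum, and it is $+\infty$ exactly when no model exists. This proves the proposition.

For the corollary, bound each effect in (3), using the total weights $q_{0,t}-d_t$ and $q_{1,t}-d_t$. This gives (1) with both endpoints moved inward by $d_t(\overline\Delta-\underline\Delta)/FS_1$, and $d_t\ge\underline d_t$ by Proposition 3.2. The second pair of bounds follows from (10) and Proposition 3.3. Remark 3 gives the statement under Assumption 3.1. ∎
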